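\documentclass[a4paper,12pt]{article}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,cite}
\newcommand{\la}{\lambda}
\newcommand{\vv}{\varphi}
\newcommand{\hh}{\mathfrak h}
\DeclareMathOperator*{\Res}{Res}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ip}[thm]{Inverse Problem}
\newtheorem{exm}[thm]{Example}
\allowdisplaybreaks

\begin{document}
\begin{center}
{\large\bf Inverse Sturm-Liouville problem with a prescribed Robin condition:\\[0.2cm] necessary and sufficient conditions for uniqueness}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} Horv\'ath characterized the sets of eigenvalues, drawn from arbitrarily many spectra, that determine a Sturm-Liouville potential when the fixed boundary condition is the Dirichlet one. For a fixed Robin or Neumann condition, his completeness condition was only known to be sufficient, and the classical theorems of Ambarzumian and Borg give uniqueness without it. We settle this case for real square-integrable potentials: a set of eigenvalues determines every potential if and only if the completeness condition holds. We also prove that an individual potential can be determined by an incomplete set in only two ways, which generalize the situations of Ambarzumian and of Borg. If the data contain a full spectrum, this gives an explicit necessary and sufficient condition for each potential. As applications, we find exactly which eigenvalues can be omitted in the two-spectra problem, and when one eigenvalue can be omitted in the Hochstadt-Lieberman problem.

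\medskip

{\bf Keywords:} inverse spectral problems; Sturm-Liouville operator; Robin condition; mixed spectral data; Cauchy data; Ambarzumian theorem; Hochstadt-Lieberman problem.

\medskip

{\bf AMS Mathematics Subject Classification (2020):} 34A55 34B24 34L40 42A65

\vspace{1cm}

\section{Introduction} \label{sec:intro}

The subject of this paper is the family of boundary value problems $L_\alpha$, $\alpha\in[0,\pi)$:
\begin{gather} \label{eqv}
-y''+q(x)y=\la y,\quad x\in(0,\pi),\\ \label{bc}
y'(0)-hy(0)=0,\quad y(\pi)\cos\alpha+y'(\pi)\sin\alpha=0,
\end{gather}
where $q\in L_2(0,\pi)$ is real-valued, $h\in\mathbb R$, and $\la$ is the spectral parameter.

We suppose that $h$ is known and that $q$ is known on an interval $(a,\pi)$, $0<a\le\pi$, which may be empty. The question is which collections of eigenvalues of the problems $L_\alpha$ determine $q$ on $(0,a)$.

Questions of this kind are as old as inverse spectral theory (see the monographs \cite{Mar,FY}). Ambarzumian \cite{Amb} proved that the zero potential is determined by its Neumann spectrum. Borg \cite{Borg} showed that two spectra determine any potential and that, for known $h$, the lowest eigenvalue may be left out. Hochstadt and Lieberman \cite{HL} replaced one of the spectra by half of the potential. Many other combinations of data were found by del Rio, Gesztesy and Simon \cite{dRGS,GS}.

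Horv\'ath \cite{Hor} brought these results under one principle. For the condition $y(0)=0$, he proved that eigenvalues determine the potential if and only if an associated exponential system is closed. For the Robin condition in \eqref{bc}, his results leave a gap. In the $L_2$-setting, they are as follows. Suppose that $\la_n\not\to-\infty$, and let $d$ be the deficiency of the system $\{\cos\sqrt{\la_n}\,t\}$ in $L_2(0,2a)$. If $d=0$, then uniqueness holds. If $d\ge2$, then it fails under an additional hypothesis on the squared eigenfunctions. Some such hypothesis is unavoidable, since $d=\infty$ in Ambarzumian's theorem. The case $d=1$, which contains Borg's reduced spectra, is not decided. Completeness methods were developed further in \cite{MP,HS} and, for Bessel operators, in \cite{DLL,XYBX}. The same gap appears in the recent paper \cite{XYBX}, whose closedness criterion is necessary and sufficient in the Dirichlet case and sufficient in the Robin case.

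Our purpose is to close this gap. We prove that the condition $d=0$ is necessary and sufficient for a set of eigenvalues to determine every potential. For $d\ge2$, the determined potentials form a nowhere dense set. Moreover, we explain the exceptions. If $d\ge1$ and $q$ is determined, then either $h$ is the strict maximum of all the boundary coefficients compatible with the data, or $d=1$ and a certain explicit sequence keeps its sign. Ambarzumian's theorem is of the first kind, and Borg's is of the second. For data containing a full spectrum, the two alternatives turn into an explicit criterion.

The method is based on the idea of Chitorkin and Bondarenko \cite{CB}, which originates in \cite{Bon} and uses the Cauchy data of Rundell and Sacks \cite{RS}. Each given eigenvalue is a \emph{linear} equation for the Cauchy data of the unknown part of the problem, and the Cauchy data can be perturbed freely. Hence, every vector orthogonal to a certain functional sequence produces new solutions of the inverse problem. In \cite{CB}, the coefficients of the boundary condition at $x=0$ are among the unknowns and are allowed to change under this perturbation. Prescribing $h$ adds one \emph{nonlinear} equation, and a local analysis no longer suffices. We therefore study $h$ as a function on the whole set of Cauchy data. We show that it tends to $-\infty$ at the boundary of this set, find points where the lines of solutions leave the set, and compute the derivative of $h$ along these lines. Here we use the known expression of $h$ through the weight numbers. For this formula, and for its use in the case of one spectrum with fixed boundary conditions, see \cite{IT,IMT,JL,Ash}.

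The main theorems are stated in Section~\ref{sec:main}, and the classical facts that we need are collected in Section~\ref{sec:prelim}. Section~\ref{sec:sol} describes all the solutions of the inverse problem with free $h$. Section~\ref{sec:h} is concerned with the dependence of $h$ on the Cauchy data. The uniqueness criteria are proved in Section~\ref{sec:uniq}. In Section~\ref{sec:appl}, we treat the Borg and the Hochstadt-Lieberman problems with missing eigenvalues.

We write $\la=\rho^2$ and $\la_n=\rho_n^2$. A dot denotes the derivative in $\la$, and $\{\varkappa_k\}$ stands for various sequences from $l_2$. All the spaces are real unless otherwise stated.

\section{Main results} \label{sec:main}

Let $\Lambda=\{\la_n\}_{n\ge1}$ be a non-empty, finite or countable set of distinct real numbers. Each $\la_n$ is an eigenvalue of $L_\alpha$ for exactly one value $\alpha=\alpha_n$.

\begin{ip} \label{ip:main}
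Given $h$, the potential $q$ on $(a,\pi)$, and the numbers $\{\la_n,\alpha_n\}_{n\ge1}$, find $q$ on $(0,a)$.
\end{ip}

By a \emph{pair} we mean an element $(q,h)\in L_2(0,a)\times\mathbb R$. Its potential is always continued to $(a,\pi)$ by the known function. Objects related to a second pair $(\tilde q,\tilde h)$ carry a tilde. Let $\vv(x,\la)$ be the solution of \eqref{eqv} with $\vv(0,\la)=1$, $\vv'(0,\la)=h$. The Wronskian of $\vv$ and $\tilde\vv$ is constant on $[a,\pi]$. Thus, $\alpha_n=\tilde\alpha_n$ for all $n$ if and only if
\begin{equation} \label{same}
\vv(a,\la_n)\tilde\vv'(a,\la_n)-\vv'(a,\la_n)\tilde\vv(a,\la_n)=0,\quad n\ge1.
\end{equation}
In this case, we say that the two pairs \emph{have the same data}. We say that $\Lambda$ \emph{determines} $q$ if \eqref{same} and $\tilde h=h$ imply $\tilde q=q$.

Denote by $\mathcal P$ the space of the entire functions
$$
F(\la)=\omega_F+\int_0^{2a}g(t)\cos\rho t\,dt,\quad [\omega_F,g]\in\mathbb R\oplus L_2(0,2a),
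$$
with the norm of $\mathbb R\oplus L_2(0,2a)$, and put
$$
\mathcal N:=\{F\in\mathcal P\colon F(\la_n)=0,\ n\ge1\},\quad d:=\dim\mathcal N\le\infty.
$$
In other words, $d$ is the deficiency of the system $v_n=[1,\cos\rho_nt]$, $n\ge1$, in $\mathbb R\oplus L_2(0,2a)$. If $\sup\Lambda=+\infty$, then $\omega_F=0$ on $\mathcal N$. If $\Lambda$ has a finite limit point, then $\mathcal N=\{0\}$. So $d$ has the same meaning as in the Introduction, but the case $\la_n\to-\infty$ is now included.

\begin{thm} \label{thm:all}
Fix $h\in\mathbb R$. The set $\Lambda$ determines every $q\in L_2(0,a)$ if and only if the system $\{v_n\}_{n\ge1}$ is complete. If $d=1$, then the potentials that are not determined contain a non-empty open subset of $L_2(0,a)$. If $d\ge2$, then they contain a dense open subset.
\end{thm}

Let us turn to an individual pair $(q,h)$. Denote by $\mu_0<\mu_1<\dots$ the zeros of $\vv(a,\la)$, and introduce the weight numbers $\gamma_k:=\big(\int_0^a\vv^2(x,\mu_k)\,dx\big)^{-1}$. For $F\in\mathcal P$, put
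\begin{equation} \label{defs}
s_F(\la):=\sum_{k\ge0}\gamma_k\frac{F(\mu_k)-F(\la)}{\mu_k-\la},\qquad
\ell(F):=\omega_F+\sum_{k\ge0}\gamma_ks_F(\mu_k).
\end{equation}
The function $s_F$ is entire. The convergence of the second series is shown in Lemma~\ref{lem:der}. Consider two conditions, named after Ambarzumian and Borg:
\begin{itemize}
\item[(A)] $\ell(F)=0$ for all $F\in\mathcal N$;
\item[(B)] $d=1$, and $\mathcal N$ is spanned by a function $F$ such that $s_F(\la_n)\ge0$ for all $n\ge1$.
\end{itemize}
Condition (A) holds trivially if $d=0$.

\begin{thm} \label{thm:ind}
Suppose that (B) does not hold. Then $\Lambda$ determines $q$ if and only if $\tilde h<h$ for every pair $(\tilde q,\tilde h)\ne(q,h)$ with the same data. This extremal property implies (A). Consequently, $\Lambda$ can determine $q$ only if (A) or (B) holds.
\end{thm}

\begin{thm} \label{thm:full}
Suppose that $\Lambda$ contains the whole spectrum of one of the problems $L_\alpha$. Then $\Lambda$ determines $q$ if and only if (A) or (B) holds.
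\end{thm}

Let us indicate the limits of these statements. For a general set $\Lambda$, the extremal property in Theorem~\ref{thm:ind} cannot be replaced by the linear condition (A), see Example~\ref{ex:amb}. For a general set $\Lambda$ satisfying (B), we reduce uniqueness to the explicit equation \eqref{scalar} in one real variable, but we do not claim that (B) is always sufficient. In Section~\ref{sec:appl}, we obtain explicit criteria for two classical problems in which the data need not contain a full spectrum.

\section{Preliminaries} \label{sec:prelim}

This section fixes the notation for the Cauchy data and recalls several classical results.

Let $S(x,\la)$ be the solution of \eqref{eqv} with $S(0,\la)=0$, $S'(0,\la)=1$. We have
\begin{equation} \label{lagr}
\vv S'-\vv'S=1,\qquad \int_0^x\vv^2(t,\la)\,dt=(\dot\vv\vv'-\vv\dot\vv')(x,\la).
\end{equation}
For $u=[\omega,K_0,K_1]$ in the Hilbert space $\mathcal H:=\mathbb R\oplus L_2(0,a)\oplus L_2(0,a)$, define
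\begin{align*}
D_0(\la;u)&:=\omega\frac{\sin\rho a}{\rho}+\int_0^aK_0(t)\frac{\sin\rho t}{\rho}\,dt, & \Delta_0(\la;u)&:=\cos\rho a+D_0(\la;u),\\
D_1(\la;u)&:=\omega\cos\rho a+\int_0^aK_1(t)\cos\rho t\,dt, & \Delta_1(\la;u)&:=-\rho\sin\rho a+D_1(\la;u).
\end{align*}
The transformation operator gives the following representation.

\begin{prop}[see {\cite[Chapter~1]{Mar}, \cite[Chapter~1]{FY}}] \label{prop:cauchy}
For each pair $(q,h)$, there is a unique $u\in\mathcal H$ such that $\vv^{(j)}(a,\la)=\Delta_j(\la;u)$, $j=0,1$. It depends continuously on $(q,h)$.
\end{prop}

We call $u$ the \emph{Cauchy data} of the pair. The set of the Cauchy data of all pairs is denoted by $\mathcal U$. For any $u$, let $\{\mu_k\}_{k\ge0}$ and $\{\nu_k\}_{k\ge0}$ be the zeros of $\Delta_0$ and $\Delta_1$, respectively. For a simple zero $\mu_k$ with $\Delta_1(\mu_k)\ne0$, put
\begin{equation} \label{gam}
\gamma_k=\big(\dot\Delta_0(\mu_k)\Delta_1(\mu_k)\big)^{-1}.
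\end{equation}
By \eqref{lagr}, this agrees with Section~\ref{sec:main} if $u\in\mathcal U$. Denote $\theta_k:=\pi(k+\frac12)/a$.

\begin{lem} \label{lem:as}
For every $R>0$, there exist $N$ and $C$ with the following property. For any complex $u$ with $\|u\|\le R$, each of the functions $\Delta_0$, $\Delta_1$ has exactly $N$ zeros in the disk $|\la|<(\pi(N-\frac14)/a)^2$. The remaining zeros are simple, and
\begin{equation} \label{as}
\mu_k=\theta_k^2+\frac{2\omega}{a}+\varkappa_k,\quad
\nu_k=\Big(\frac{\pi k}{a}\Big)^2+\frac{2\omega}{a}+\varkappa_k,\quad
\gamma_k=\frac2a+\frac{\varkappa_k}{k},\quad k\ge N,
\end{equation}
where the three sequences $\{\varkappa_k\}$ have $l_2$-norms at most $C$.
\end{lem}

\begin{proof}
The argument is standard. We have $|\rho D_0|+|D_1|\le CRe^{a|\Im\rho|}$. Rouch\'e's theorem gives the count of the zeros and the relations $\sqrt{\mu_k}=\theta_k+O(k^{-1})$, $\sqrt{\nu_k}=\pi k/a+O(k^{-1})$, uniformly in $u$. At these points, the integrals of $K_j(t)e^{\pm i\rho t}$ and $tK_0(t)e^{\pm i\rho t}$ differ from Fourier coefficients by $O(k^{-1})$, so they are uniformly bounded in $l_2$. Substitution into the equations $\Delta_j=0$ gives the first two formulas. Furthermore, at $\rho=\sqrt{\mu_k}$, we get $2\rho\dot\Delta_0=(-1)^{k+1}a+\varkappa_k/k$ and $\Delta_1/\rho=(-1)^{k+1}+\varkappa_k/k$. This gives the third one.
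\end{proof}

By Hadamard's theorem and the asymptotics as $\la\to-\infty$,
\begin{equation} \label{prod}
\Delta_0(\la)=\prod_{k\ge0}\frac{\mu_k-\la}{\theta_k^2},\qquad
\Delta_1(\la)=a(\nu_0-\la)\prod_{k\ge1}\frac{\nu_k-\la}{(\pi k/a)^2}.
\end{equation}

\begin{prop}[two-spectra theorem, see {\cite[Section~1.5]{FY}}] \label{prop:two}
Real sequences $\{\mu_k\}$ and $\{\nu_k\}$ are the zeros of $\vv(a,\la)$ and $\vv'(a,\la)$ for some pair if and only if they satisfy the first two relations \eqref{as} with a common $\omega$ and
\begin{equation} \label{inter}
\nu_0<\mu_0<\nu_1<\mu_1<\dots
\end{equation}
This pair is unique.
\end{prop}

In view of \eqref{as} and \eqref{prod}, an element $u\in\mathcal H$ belongs to $\mathcal U$ exactly when the zeros of $\Delta_0$ and $\Delta_1$, counted with multiplicities, are real and satisfy \eqref{inter}. The pairs are in one-to-one correspondence with the points of $\mathcal U$.

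Next, let $c\in(0,\pi]$ and $V(y):=y(c)\cos\alpha+y'(c)\sin\alpha$. Denote by $\{\eta_n\}_{n\ge0}$ the zeros of $V(\vv)$, and put $w_n:=\big(\int_0^c\vv^2(x,\eta_n)\,dx\big)^{-1}$.

\begin{prop}[see \cite{Mar,FY}] \label{prop:weyl}
For any two pairs, we have $\tilde\eta_n-\eta_n=O(1)$, $w_n=2/c+\varkappa_n/n$, and
\begin{equation} \label{weyl}
M(\la):=\frac{V(S)}{V(\vv)}=\sum_{n\ge0}\frac{w_n}{\eta_n-\la},\qquad
M(-\tau^2)=\frac1\tau-\frac{h}{\tau^2}+o(\tau^{-2}),\quad\tau\to+\infty.
\end{equation}
For fixed $c$ and $\alpha$, the numbers $\{\eta_n\}$ determine the function $V(\vv)$, and the numbers $\{\eta_n,w_n\}$ determine $h$ and $q$ on $(0,c)$.
\end{prop}

It follows from \eqref{weyl} that
$$
\tau^2(M-\tilde M)(-\tau^2)=\sum_{n\ge0}\frac{\tau^2(w_n-\tilde w_n)}{\eta_n+\tau^2}+\sum_{n\ge0}\frac{\tau^2\tilde w_n(\tilde\eta_n-\eta_n)}{(\eta_n+\tau^2)(\tilde\eta_n+\tau^2)}.
$$
The last sum is $O(\tau^{-1})$, and $\{w_n-\tilde w_n\}\in l_1$. Letting $\tau\to\infty$, we get the known trace formula (cf. \cite{IT,JL})
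\begin{equation} \label{trace}
\tilde h-h=\sum_{n\ge0}(w_n-\tilde w_n).
\end{equation}

Finally, the Gelfand-Levitan equation with a degenerate kernel allows one to change a single weight number.

\begin{prop}[see \cite{FY,JL}] \label{prop:weight}
Let $j\ge0$ and $t>-\gamma_j$. The pair
$$
\tilde q(x)=q(x)-2\frac{d^2}{dx^2}\ln\Big(1+t\int_0^x\vv^2(\xi,\mu_j)\,d\xi\Big),\qquad\tilde h=h-t
$$
has $\tilde\mu_k=\mu_k$ for all $k$, $\tilde\gamma_k=\gamma_k$ for $k\ne j$, and $\tilde\gamma_j=\gamma_j+t$.
\end{prop}

\section{The set of solutions} \label{sec:sol}

Here we drop the requirement $\tilde h=h$ and, following the idea of \cite{CB}, rewrite \eqref{same} as a linear system for the Cauchy data. Then we solve this system explicitly.

Fix a pair $(q,h)$ with the Cauchy data $u$, and write $\Delta_j(\la)=\Delta_j(\la;u)$. For $\hat u\in\mathcal H$, put
$$
(W_u\hat u)(\la):=\Delta_0(\la)D_1(\la;\hat u)-\Delta_1(\la)D_0(\la;\hat u).
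$$

\begin{lem} \label{lem:iso}
The operator $W_u$ is an isomorphism of $\mathcal H$ onto $\mathcal P$. It depends continuously on $u\in\mathcal U$ in the operator norm.
\end{lem}

\begin{proof}
For $\hat u=[\hat\omega,\hat K_0,\hat K_1]$ and the zero Cauchy data, we have
$$
W_0\hat u=\hat\omega+\frac12\int_0^a\Big((\hat K_1+\hat K_0)(t)\cos\rho(a-t)+(\hat K_1-\hat K_0)(t)\cos\rho(a+t)\Big)dt.
$$
So $W_0$ is an isomorphism. The difference
$$
(W_u-W_0)\hat u=D_0(\la;u)D_1(\la;\hat u)-D_1(\la;u)D_0(\la;\hat u)
$$
is an even entire function of $\rho$ of exponential type at most $2a$. For real $\rho$, it is bounded by $C\|u\|\|\hat u\|(1+|\rho|)^{-1}$. By the Paley-Wiener theorem, it is a bounded bilinear function of $(u,\hat u)$ with values in $\mathcal P$. If $\hat u$ tends to zero weakly, then this function tends to zero pointwise and, by dominated convergence, in $L_2(\mathbb R)$. Thus, $W_u-W_0$ is compact, and it suffices to check that $W_u$ is injective.

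Let $W_u\hat u=0$. Since $\Delta_1(\mu_k)\ne0$, the quotient $D_0(\la;\hat u)/\Delta_0(\la)$ is entire. It is $O(\rho^{-1})$ on the circles $|\rho|=\pi m/a$, $m\in\mathbb N$, $m\to\infty$, and so it vanishes. Then $D_1(\la;\hat u)\equiv0$ as well. Hence $W_0\hat u=0$ and $\hat u=0$.
\end{proof}

Denote $\hat u_F:=W_u^{-1}F$. The left-hand side of \eqref{same} equals $(W_u(\tilde u-u))(\la_n)$. Therefore, the pairs that have the same data as $(q,h)$ correspond to the points of the set
\begin{equation} \label{defS}
\mathcal S=\mathcal U\cap\{u+\hat u_F\colon F\in\mathcal N\}.
\end{equation}
Having the same data is an equivalence relation, so any point of $\mathcal S$ can be taken as the base point $u$ in this description.

\begin{lem} \label{lem:expl}
For every $F\in\mathcal P$,
\begin{equation} \label{expl}
D_j(\la;\hat u_F)=s_F(\la)\Delta_j(\la)+F(\la)S^{(j)}(a,\la),\quad j=0,1.
\end{equation}
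In particular, if $F(\la_n)=0$, then
\begin{equation} \label{mult}
\Delta_j(\la_n;u+t\hat u_F)=(1+ts_F(\la_n))\Delta_j(\la_n),\quad j=0,1,\quad t\in\mathbb R.
\end{equation}
\end{lem}

\begin{proof}
Write $G_j=D_j(\,\cdot\,;\hat u_F)$, so that $\Delta_0G_1-\Delta_1G_0=F$. Then $G_0(\mu_k)=-F(\mu_k)/\Delta_1(\mu_k)$. The quotient $G_0/\Delta_0$ tends to zero on the circles used above. Hence, by \eqref{gam},
$$
\frac{G_0(\la)}{\Delta_0(\la)}=\sum_{k\ge0}\frac{\gamma_kF(\mu_k)}{\mu_k-\la}=s_F(\la)+F(\la)\sum_{k\ge0}\frac{\gamma_k}{\mu_k-\la}.
$$
The last sum equals $S(a,\la)/\Delta_0(\la)$ by \eqref{weyl}. This proves \eqref{expl} for $j=0$. Using \eqref{lagr}, we obtain $\Delta_0G_1=F+\Delta_1G_0=\Delta_0\big(s_F\Delta_1+FS'(a,\la)\big)$, which is the case $j=1$.
\end{proof}

\begin{lem} \label{lem:exit}
\begin{enumerate}
\item If $F\in\mathcal N$ and $s_F(\la_n)\ne0$, then $u+t\hat u_F\notin\mathcal U$ for $t=-1/s_F(\la_n)$.
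\item If $d\ge1$, then there exists $F\in\mathcal N$ such that the line $\{u+t\hat u_F\}_{t\in\mathbb R}$ is not contained in $\mathcal U$.
\end{enumerate}
\end{lem}

\begin{proof}
For $t=-1/s_F(\la_n)$, both functions in \eqref{mult} vanish at $\la_n$, which is incompatible with \eqref{inter}. This proves the first assertion.

By the Paley-Wiener theorem, $F(\la)/(\la-z)\in\mathcal P$ whenever $F\in\mathcal P$, $z\in\mathbb R$, and $F(z)=0$. So, if $d\ge1$, there is $F\in\mathcal N$ with a simple zero at $\la_1$. If $s_F(\la_1)\ne0$, then the first assertion applies. Otherwise, $G_0(\la_1)=G_1(\la_1)=0$ and $\dot F(\la_1)=(\Delta_0\dot G_1-\Delta_1\dot G_0)(\la_1)$. If $u+t\hat u_F$ are the Cauchy data of a pair $(\tilde q,\tilde h)$, then \eqref{lagr} gives
$$
0<\int_0^a\tilde\vv^2(x,\la_1)\,dx=\int_0^a\vv^2(x,\la_1)\,dx-t\dot F(\la_1).
$$
Since $\dot F(\la_1)\ne0$, this cannot hold for all real $t$.
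\end{proof}

\section{The boundary coefficient} \label{sec:h}

In this section, we study the coefficient $h$ as a function $\hh(u)$ of the Cauchy data. We find its behavior near the boundary of $\mathcal U$ and its derivative, and we show that the derivative rarely vanishes.

Comparing with the zero pair in \eqref{trace}, where $c=a$ and $\alpha=0$, we get
\begin{equation} \label{hser}
\hh(u)=\sum_{k\ge0}\Big(\frac2a-\gamma_k(u)\Big),\quad u\in\mathcal U.
\end{equation}
The solutions of Inverse Problem~\ref{ip:main} are the points of $\mathcal S$ at which $\hh=h$. In particular, if $\mathcal N$ is spanned by one function $F\ne0$, they correspond to the roots $t$ of the equation
\begin{equation} \label{scalar}
\hh(u+t\hat u_F)=h,\qquad u+t\hat u_F\in\mathcal U,
\end{equation}
whose left-hand side is given by \eqref{gam}, \eqref{expl}, and \eqref{hser}.

\begin{lem} \label{lem:blow}
The set $\mathcal U$ is open, the function $\hh$ is real-analytic on $\mathcal U$, and the series \eqref{hser} can be differentiated termwise. If $u_m\in\mathcal U$ and $u_m\to u_*\notin\mathcal U$, then $\hh(u_m)\to-\infty$.
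\end{lem}

\begin{proof}
Let $u\in\mathcal U$. Apply Lemma~\ref{lem:as} with $R>\|u\|$ and sufficiently large $N$. The zeros with $k\ge N$ are simple and separated throughout the complex ball of radius $R$. The remaining $2N$ zeros stay simple and distinct in a small complex neighborhood of $u$. In this neighborhood, all $\mu_k$, $\nu_k$, $\gamma_k$ are holomorphic. At its real points, the zeros are real by the symmetry under conjugation, and they satisfy \eqref{inter}. So $\mathcal U$ is open. By \eqref{as} and the Cauchy-Schwarz inequality, the series \eqref{hser} converges uniformly in the same neighborhood. This proves the first assertion.

Let $u_m\to u_*\notin\mathcal U$. By Lemma~\ref{lem:as} and Hurwitz's theorem, the zeros for $u_*$ are the limits of the zeros for $u_m$. They are real and satisfy \eqref{inter} with non-strict inequalities, at least one of which must be an equality. Hence, for some $k$, we have $\Delta_1(\mu_k(u_m);u_m)\to0$, while $\dot\Delta_0(\mu_k(u_m);u_m)$ is bounded. Thus $\gamma_k(u_m)\to+\infty$. Each term of \eqref{hser} is less than $2/a$, and the tail of the series is bounded uniformly in $m$ by \eqref{as}. Therefore $\hh(u_m)\to-\infty$.
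\end{proof}

\begin{lem} \label{lem:der}
For every $F\in\mathcal P$, we have $\frac{d}{dt}\hh(u+t\hat u_F)\big|_{t=0}=\ell(F)$. Moreover,
\begin{equation} \label{double}
\ell(F)=\omega_F+\sum_{k}\gamma_k^2\dot F(\mu_k)+\sum_{j\ne k}\gamma_j\gamma_k\frac{F(\mu_j)-F(\mu_k)}{\mu_j-\mu_k},
\end{equation}
where the series converge absolutely.
\end{lem}

\begin{proof}
If $F\equiv1$, then $s_F\equiv0$. By \eqref{expl}, $u+t\hat u_F$ are then the Cauchy data of the pair $(q,h+t)$, and the lemma holds. By linearity, we may now assume that $\omega_F=0$. Then $F(\mu_k)=\varkappa_k$ and $\dot F(\mu_k)=\varkappa_k/k$. Since
\begin{equation} \label{logk}
\sum_{j\colon j\ne k}\frac1{|\mu_j-\mu_k|}=O\Big(\frac{\ln k}{k}\Big),\quad k\to\infty,
\end{equation}
the double series of the terms $F(\mu_k)/(\mu_j-\mu_k)$ converges absolutely. So \eqref{double} follows from \eqref{defs}.

Put $M_j(\la):=S^{(j)}(a,\la)/\Delta_j(\la)$. Relations \eqref{lagr} and \eqref{expl} give
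$$
\frac1{\Delta_0\Delta_1}=M_1-M_0,\qquad\frac{D_j(\,\cdot\,;\hat u_F)}{\Delta_j}=s_F+FM_j.
$$
By \eqref{gam}, $2\pi i\gamma_k$ is the integral of $(\Delta_0\Delta_1)^{-1}$ over a small circle around $\mu_k$. We differentiate this integral and take into account that $M_1$ is analytic at $\mu_k$:
\begin{align*}
\frac{d}{dt}\gamma_k(u+t\hat u_F)\Big|_{t=0}
&=-\Res_{\la=\mu_k}(M_1-M_0)\big(2s_F+F(M_0+M_1)\big)=\Res_{\la=\mu_k}\big(2s_FM_0+FM_0^2\big)\\
&=-2\gamma_ks_F(\mu_k)+\gamma_k^2\dot F(\mu_k)-2\gamma_kF(\mu_k)\sum_{j\colon j\ne k}\frac{\gamma_j}{\mu_j-\mu_k}.
\end{align*}
Sum over $k$. The first term gives $-2\ell(F)$. After symmetrization in $j$ and $k$, the other two give $\ell(F)$ by \eqref{double}. It remains to use \eqref{hser}.
\end{proof}

\begin{lem} \label{lem:rare}
Fix $h\in\mathbb R$ and a non-constant function $F\in\mathcal P$. The set $Z_F$ of the potentials $q\in L_2(0,a)$ for which $\ell(F)=0$ is closed and nowhere dense.
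\end{lem}

\begin{proof}
We have $\ell(F)=\hh'(u)W_u^{-1}F$. This is continuous in $q$ by Proposition~\ref{prop:cauchy} and Lemmas~\ref{lem:iso} and~\ref{lem:blow}, so $Z_F$ is closed.

Suppose that $q$ is an interior point of $Z_F$, and let $j\ne k$. Applying Proposition~\ref{prop:weight} twice, replace $\gamma_j$ by $\gamma_j+t$ and $\gamma_k$ by $\gamma_k-t$. This preserves $h$ and all $\mu_i$, and the new potential tends to $q$ as $t\to0$. The expression \eqref{double} is a polynomial in $t$, and it vanishes for small $t$. Its coefficient at $t^2$ is
$$
\dot F(\mu_j)+\dot F(\mu_k)-2\,\frac{F(\mu_j)-F(\mu_k)}{\mu_j-\mu_k}=0.
$$
Letting $k\to\infty$, we get $\dot F(\mu_j)=0$ for all $j$. Then all the values $F(\mu_j)$ coincide, and so they equal their limit $\omega_F$. Consequently, $(F-\omega_F)/\Delta_0^2$ is entire. Since $F-\omega_F=o(e^{2a|\Im\rho|})$, this quotient tends to zero on the circles $|\rho|=\pi m/a$. Hence $F\equiv\omega_F$, a contradiction.
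\end{proof}

\section{Uniqueness criteria} \label{sec:uniq}

We now prove the theorems of Section~\ref{sec:main}. The necessity parts rest on the following lemma.

\begin{lem} \label{lem:comp}
Suppose that $d\ge1$ and that (B) does not hold. Then $\hh$ is unbounded from below on every connected component of $\mathcal S\setminus\{u\}$.
\end{lem}

\begin{proof}
By \eqref{defS} and Lemma~\ref{lem:blow}, $\mathcal S$ is an open subset of a closed affine subspace of dimension $d$. Let $\mathcal C$ be a component of $\mathcal S$. Apply the second part of Lemma~\ref{lem:exit} with a base point in $\mathcal C$. Follow the resulting line from the base point to a first point outside $\mathcal U$. This half-open segment lies in $\mathcal C$, and $\hh\to-\infty$ along it by Lemma~\ref{lem:blow}. Thus, $\hh$ is unbounded from below on $\mathcal C$.

It remains to consider the component $\mathcal C$ that contains $u$. If $d\ge2$, then $\mathcal C\setminus\{u\}$ is connected, and we are done. Let $d=1$, and let $F$ span $\mathcal N$. Since (B) fails, the numbers $s_F(\la_n)$ take both signs. By the first part of Lemma~\ref{lem:exit}, $\mathcal C$ is a bounded open interval. Its ends lie outside $\mathcal U$, so $\hh\to-\infty$ at both of them.
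\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ind}]
If $d=0$, then $\mathcal S=\{u\}$, and all the assertions hold. Let $d\ge1$. If $\Lambda$ determines $q$, then the continuous function $\hh-h$ has no zeros on $\mathcal S\setminus\{u\}$. By Lemma~\ref{lem:comp}, it is negative on each component of this set. The converse is obvious. Finally, the extremal property implies that, for each $F\in\mathcal N$, the function $\hh(u+t\hat u_F)$ has a local maximum at $t=0$. Lemma~\ref{lem:der} then gives (A).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
If $d=0$, then $\mathcal S=\{u\}$ for every pair. Let $d\ge1$, and fix a non-zero $F\in\mathcal N$. It is not constant, because $F(\la_1)=0$. If $d\ge2$, then (B) never holds. By Theorem~\ref{thm:ind}, all the determined potentials lie in $Z_F$, and Lemma~\ref{lem:rare} yields the claim.

Let $d=1$. Then $\Lambda$ is infinite. Every real zero $z$ of $F$ is simple and belongs to $\Lambda$, since otherwise $F(\la)/(\la-z)$ would be a second independent element of $\mathcal N$. Choose two consecutive real zeros $z_0<z_1$. Then $\dot F(z_0)\dot F(z_1)<0$. For the given $h$, consider the set
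$$
\mathcal O:=\{q\in L_2(0,a)\colon s_F(z_0)s_F(z_1)<0\}.
$$
By \eqref{expl}, we have $s_F(z_i)=D_j(z_i;\hat u_F)/\Delta_j(z_i)$ for any $j$ with $\Delta_j(z_i)\ne0$. So $\mathcal O$ is open by Lemma~\ref{lem:iso}. Condition (B) fails on $\mathcal O$. By Theorem~\ref{thm:ind}, no potential of the open set $\mathcal O\setminus Z_F$ is determined. In view of Lemma~\ref{lem:rare}, it remains to prove that $\mathcal O\ne\varnothing$.

By Proposition~\ref{prop:two}, there is a pair, with some boundary coefficient, for which $\mu_0=z_0$ and $\mu_1=z_1$. For every such pair,
$$
s_F(z_i)=\gamma_i\dot F(z_i)+\sum_{k\ge2}\frac{\gamma_kF(\mu_k)}{\mu_k-z_i},\quad i=0,1.
$$
Put $\Gamma:=\sum_{k\ge2}\gamma_k|F(\mu_k)|/(\mu_k-z_1)$ for the chosen pair. Using Proposition~\ref{prop:weight}, increase $\gamma_0$ and $\gamma_1$ until $\gamma_i|\dot F(z_i)|>\Gamma$, $i=0,1$, and the boundary coefficient is less than $h$. Then decrease finitely many of the numbers $\gamma_k$, $k\ge2$, keeping them positive, until the boundary coefficient equals $h$. This is possible because $\sum\gamma_k=\infty$. For the resulting pair, the sums over $k\ge2$ are still bounded by $\Gamma$ in absolute value. Hence, $s_F(z_i)$ has the sign of $\dot F(z_i)$, and the potential belongs to $\mathcal O$.
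\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
The necessity is contained in Theorem~\ref{thm:ind}. For the sufficiency, we use Proposition~\ref{prop:weyl} with $c=\pi$ and with the value of $\alpha$ for which $\{\eta_n\}\subset\Lambda$.

Let $(\tilde q,\tilde h)$ correspond to a point $u+\hat u_F\in\mathcal S$, and put $s_n:=s_F(\eta_n)$. Every $\eta_n$ is an eigenvalue of $\tilde L_\alpha$. Since $\tilde\eta_n-\eta_n=O(1)$ and $\eta_{n+1}-\eta_n\to\infty$, we get $\tilde\eta_n=\eta_n$ for large $n$, and then for all $n$. Hence $V(\tilde\vv)\equiv V(\vv)$. Denote $V^\perp(y):=y'(\pi)\cos\alpha-y(\pi)\sin\alpha$. By \eqref{lagr},
\begin{equation} \label{wn}
w_n^{-1}=V(\dot\vv)V^\perp(\vv)\big|_{\la=\eta_n}.
\end{equation}
According to \eqref{mult}, $\tilde\vv(x,\eta_n)=(1+s_n)\vv(x,\eta_n)$ on $[a,\pi]$, and the same holds for the derivatives in $x$. Therefore $1+s_n>0$, $\tilde w_n=w_n/(1+s_n)$, and $\{s_n\}\in l_1$. The trace formula \eqref{trace} takes the form
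\begin{equation} \label{rule}
\tilde h-h=\sum_{n\ge0}\frac{w_ns_n}{1+s_n}.
\end{equation}
Replacing $F$ by $tF$ and differentiating at $t=0$, we find that $\ell(F)=\sum w_ns_n$. Thus,
\begin{equation} \label{rule2}
\tilde h-h=\ell(F)-\sum_{n\ge0}\frac{w_ns_n^2}{1+s_n}.
\end{equation}

Now let $\tilde h=h$. Under (A), relation \eqref{rule2} shows that all $s_n$ are zero. Under (B), the numbers $s_n$ do not take both signs, and the same conclusion follows from \eqref{rule}. So $\tilde w_n=w_n$ for all $n$, and $\tilde q=q$ by Proposition~\ref{prop:weyl}.
\end{proof}

\begin{exm} \label{ex:amb}
Let $a=\pi$, $q=0$, $h=0$. For $F\in\mathcal P$, direct substitution shows that
$$
D_j(\la;\hat u_F)=\omega_FS^{(j)}(\pi,\la)+\int_0^{2\pi}g(t)S^{(j)}(\pi-t,\la)\,dt,\qquad S(x,\la)=\frac{\sin\rho x}{\rho}.
$$
Then \eqref{expl} gives $s_F(\la)=-\int_0^{2\pi}g(t)S(t,\la)\,dt$. Since $\frac2\pi\sum\theta_k^{-1}\sin\theta_kt=1$ on $(0,2\pi)$, we obtain
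$$
\ell(F)=2\omega_F-F(0).
$$
Hence, (A) holds whenever $0\in\Lambda$ and $\sup\Lambda=+\infty$. For $\Lambda=\{n^2\}_{n\ge0}$, Theorem~\ref{thm:full} becomes Ambarzumian's theorem.

On the other hand, take $\tilde h=0$ and $\tilde q(x)=b\cos x$. By the minimax principle, $\tilde\nu_1\to-\infty$ as $b\to+\infty$, so $\tilde\nu_1=0$ for some $b>0$. The Wronskian in \eqref{same} then vanishes at $\la=0$. It equals
$$
\int_0^\pi\tilde q(x)\tilde\vv(x,\la)\cos\rho x\,dx=-\frac{b\sin2\pi\rho}{4\rho}+O(\rho^{-2}),\quad\rho\to+\infty.
$$
The set $\Lambda$ of its real zeros satisfies (A) but does not determine $q=0$. So the hypothesis of Theorem~\ref{thm:full} cannot be dropped.
\end{exm}

\section{Problems with missing eigenvalues} \label{sec:appl}

As applications, we consider the two-spectra problem and the half-inverse problem with known boundary conditions, in which some eigenvalues are not given. As is customary for these problems, each given eigenvalue comes with its index.

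First, let $a=\pi$. Let $I$ and $J$ be sets of non-negative integers, at least one of which has an infinite complement. Suppose that $h$, $\{\mu_k\}_{k\notin I}$, and $\{\nu_k\}_{k\notin J}$ are given. Case~1 of the next theorem is due to Borg \cite{Borg}; see also \cite{Hald} on the special role of the lowest eigenvalue.

\begin{thm} \label{thm:borg}
These data determine $q$ if and only if one of the following holds:
\begin{enumerate}
\item $I=\varnothing$ and $J=\{0\}$;
\item each $\mu_k$, $k\in I$, is an eigenvalue of \eqref{eqv} with $y(0)=y'(\pi)=0$, and each $\nu_k$, $k\in J$, is an eigenvalue of \eqref{eqv} with $y(0)=y(\pi)=0$.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{as}, any pair with the given eigenvalues has $\tilde\omega=\omega$. Consider an arbitrary pair $(\tilde q,\tilde h)\ne(q,h)$ with $\tilde\omega=\omega$. The shifts $\xi_k:=\tilde\mu_k-\mu_k$ and $\zeta_k:=\tilde\nu_k-\nu_k$ belong to $l_2$. By \eqref{gam} and \eqref{prod},
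$$
\frac{\gamma_k}{\tilde\gamma_k}=\prod_{j\colon j\ne k}\Big(1+\frac{\xi_j-\xi_k}{\mu_j-\mu_k}\Big)\prod_{j}\Big(1+\frac{\zeta_j-\xi_k}{\nu_j-\mu_k}\Big),
$$
and all the factors are positive by \eqref{inter}. Let $X_k$ be the sum of all the fractions in the brackets. They are not all zero, since otherwise all the shifts would be equal and so would vanish. Hence $\tilde\gamma_k/\gamma_k>e^{-X_k}\ge1-X_k$, and \eqref{hser} gives
\begin{equation} \label{tang}
\tilde h-h<\sum_k\gamma_kX_k=\sum_k(A_k\xi_k+B_k\zeta_k),
\end{equation}
where $A_k$ and $B_k$ depend only on $(q,h)$. The rearrangement is justified by \eqref{logk} and by the same estimate for the sums of $|\nu_j-\mu_k|^{-1}$ over either index.

By \eqref{prod}, the Cauchy data depend polynomially on any finite number of the shifts. So \eqref{tang} shows that $A_k$ and $B_k$ are the partial derivatives of $\hh$ with respect to $\mu_k$ and $\nu_k$. If only $\mu_k$ is shifted, then \eqref{rule} applies to the spectrum $\{\nu_n\}$ with $s_n=\xi_k/(\mu_k-\nu_n)$. If only $\nu_k$ is shifted, then it applies to $\{\mu_n\}$ with $s_n=\zeta_k/(\nu_k-\mu_n)$. Using \eqref{weyl}, we get
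$$
A_k=-\frac{S'(\pi,\mu_k)}{\Delta_1(\mu_k)},\qquad B_k=-\frac{S(\pi,\nu_k)}{\Delta_0(\nu_k)}.
$$

In Case~2, the right-hand side of \eqref{tang} vanishes for every pair with the given eigenvalues, so $\tilde h<h$. In Case~1, the numbers $s_n=\zeta_0/(\nu_0-\mu_n)$ have the same strict sign, so $\tilde h\ne h$ by \eqref{rule}. This proves the sufficiency.

Suppose that neither case holds. Then $\hh$ has a non-zero derivative with respect to some missing eigenvalue. If at least two eigenvalues are missing, then the implicit function theorem gives a curve of solutions with $\hh=h$. If only one is missing, then it is not $\nu_0$, and by \eqref{inter} it ranges over a bounded interval. By Lemma~\ref{lem:blow}, $\hh\to-\infty$ at both ends. Since $\hh$ also takes values greater than $h$, it takes the value $h$ at least twice.
\end{proof}

Second, let $a=\pi/2$, and let the condition at the right end be $y'(\pi)+Hy(\pi)=0$ with known $H\in\mathbb R$. Denote by $\chi(x,\la)$ the solution of \eqref{eqv} with $\chi(\pi,\la)=1$, $\chi'(\pi,\la)=-H$. The eigenvalues $\{\eta_n\}_{n\ge0}$ are the zeros of $\Delta:=\chi\vv'-\chi'\vv$. We have $\chi(x,\eta_n)=\beta_n\vv(x,\eta_n)$, where the numbers $\beta_n$ are bounded and $\beta_0>0$. Relation \eqref{lagr} gives $w_n=-\beta_n/\dot\Delta(\eta_n)$.

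Half-inverse problems with missing eigenvalues were studied in \cite{GS,WX}. The following theorem illustrates conditions (A) and (B) in this setting; we claim no priority for the mere fact that uniqueness can fail here.

\begin{thm} \label{thm:hl}
Fix $j\ge0$. The numbers $h$, $H$, $\{\eta_n\}_{n\ne j}$ and the potential on $(\pi/2,\pi)$ determine $q$ if and only if either
\begin{equation} \label{hlA}
\sum_{n\ne j}\frac{w_j+(2-\beta_n/\beta_j)w_n}{\eta_n-\eta_j}=0,
\end{equation}
or $j=0$ and $\beta_n\le\beta_0$ for all $n$.
\end{thm}

\begin{proof}
Let $\Lambda=\{\eta_n\}_{n\ne j}$, and recall that $\Delta(\la)=-\rho\sin\rho\pi+O(e^{\pi|\Im\rho|})$. For $F\in\mathcal N$, the entire function $(\la-\eta_j)F(\la)/\Delta(\la)$ is $O(|\la|^{1/2})$, so it is constant. Thus, $\mathcal N$ is spanned by $F(\la)=\Delta(\la)/(\beta_j(\la-\eta_j))$. We claim that
\begin{equation} \label{hlG}
D_i(\la;\hat u_F)=\frac{\vv^{(i)}(a,\la)-\chi^{(i)}(a,\la)/\beta_j}{\la-\eta_j},\quad i=0,1.
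\end{equation}
Indeed, the right-hand sides $G_i$ are entire, of exponential type at most $a$ in $\rho$, and $O(\rho^{i-2})$ for real $\rho$. By the Paley-Wiener theorem, they have the form $D_i(\la;\hat u)$ with $\hat\omega=0$. Moreover, $\Delta_0G_1-\Delta_1G_0=F$. This proves \eqref{hlG}. Hence,
$$
s_n:=s_F(\eta_n)=\frac{1-\beta_n/\beta_j}{\delta_n},\qquad\delta_n:=\eta_n-\eta_j,\quad n\ne j.
$$

Suppose that $u+t\hat u_F\in\mathcal U$. By \eqref{hlG}, the new characteristic function is
$$
\tilde\Delta(\la)=\Delta(\la)\Big(1+\frac{t}{\la-\eta_j}\Big).
$$
So the missing eigenvalue moves to $\eta_j-t$, and the others keep their indices if and only if $1+t/\delta_n>0$ for all $n\ne j$. Assume this. By \eqref{mult}, $\tilde\beta_n=\beta_n/(1+ts_n)$ for $n\ne j$. Substituting $\la=\eta_j-t$ into \eqref{hlG}, we get $\tilde\beta_j=\beta_j$. Consequently,
\begin{equation} \label{hlw}
\tilde w_n=\frac{w_n}{(1+ts_n)(1+t/\delta_n)},\quad n\ne j,\qquad
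\tilde w_j=w_j\prod_{n\ne j}\Big(1+\frac{t}{\delta_n}\Big)^{-1}.
\end{equation}
Since $\tilde w_n>0$, the parameter $t$ lies in the interval
$$
\mathcal T:=\{t\colon 1+ts_n>0,\ 1+t/\delta_n>0\ \text{for all } n\ne j\},
$$
which is open because $s_n$ and $1/\delta_n$ are $O(n^{-2})$.

For $t\in\mathcal T$, define $\Phi(t):=\sum_{n\ge0}(w_n-\tilde w_n)$ by \eqref{hlw}. This function is smooth. By \eqref{trace}, $\hh(u+t\hat u_F)=h+\Phi(t)$ whenever $t\in\mathcal T$ and $u+t\hat u_F\in\mathcal U$. As $\Phi$ is bounded on compact subintervals, Lemma~\ref{lem:blow} shows that the line cannot leave $\mathcal U$ while $t\in\mathcal T$. Thus, the solutions of the inverse problem correspond exactly to the zeros of $\Phi$ in $\mathcal T$.

Each $\tilde w_n$ is strictly log-convex in $t$, so $\Phi$ is strictly concave. At a finite end of $\mathcal T$, one of the factors in \eqref{hlw} vanishes, and $\Phi\to-\infty$. The interval $\mathcal T$ is unbounded if and only if all $\delta_n$ and $s_n$ are non-negative, that is, $j=0$ and $\beta_n\le\beta_0$ for all $n$. In this case, $\Phi$ is strictly increasing, and $t=0$ is its only zero. In the opposite case, $t=0$ is the only zero if and only if $\Phi'(0)=0$. This is the condition \eqref{hlA}.
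\end{proof}

In the situation of Theorem~\ref{thm:hl}, the deficiency always equals one. The proof shows that there are exactly two solutions unless one of the two stated conditions holds.

\begin{thebibliography}{99}

\bibitem{Amb} Ambarzumian, V. \"Uber eine Frage der Eigenwerttheorie, Z. Phys. 53 (1929), 690--695.

\bibitem{Ash} Ashrafyan, Yu. A new kind of uniqueness theorems for inverse Sturm-Liouville problems, Bound. Value Probl. 2017 (2017), Article 79.

\bibitem{Bon} Bondarenko, N.P. Inverse Sturm-Liouville problem with analytical functions in the boundary condition, Open Math. 18 (2020), 512--528.

\bibitem{Borg} Borg, G. Eine Umkehrung der Sturm-Liouvilleschen Eigenwertaufgabe, Acta Math. 78 (1946), 1--96.

\bibitem{CB} Chitorkin, E.E.; Bondarenko, N.P. Inverse Sturm-Liouville problem with singular potential and spectral parameter in the boundary conditions, J. Differential Equations 421 (2025); arXiv:2409.02254.

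\bibitem{dRGS} del Rio, R.; Gesztesy, F.; Simon, B. Inverse spectral analysis with partial information on the potential, III. Updating boundary conditions, Int. Math. Res. Not. 1997, no.~15, 751--758.

\bibitem{DLL} Duan, Y.; Li, Y.; Liu, Z. The mixed spectral problem for radial Schr\"odinger operators and Paley-Wiener spaces, arXiv:2608.12733.

\bibitem{FY} Freiling, G.; Yurko, V. Inverse Sturm-Liouville Problems and Their Applications, Nova Science Publishers, Huntington, NY, 2001.

\bibitem{GS} Gesztesy, F.; Simon, B. Inverse spectral analysis with partial information on the potential, II. The case of discrete spectrum, Trans. Amer. Math. Soc. 352 (2000), 2765--2787.

\bibitem{Hald} Hald, O.H. The inverse Sturm-Liouville problem with symmetric potentials, Acta Math. 141 (1978), 263--291.

\bibitem{HL} Hochstadt, H.; Lieberman, B. An inverse Sturm-Liouville problem with mixed given data, SIAM J. Appl. Math. 34 (1978), 676--680.

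\bibitem{Hor} Horv\'ath, M. Inverse spectral problems and closed exponential systems, Ann. of Math. 162 (2005), 885--918.

\bibitem{HS} Horv\'ath, M.; S\'af\'ar, O. Inverse eigenvalue problems, J. Math. Phys. 57 (2016), 112102.

\bibitem{IMT} Isaacson, E.L.; McKean, H.P.; Trubowitz, E. The inverse Sturm-Liouville problem II, Comm. Pure Appl. Math. 37 (1984), 1--11.

\bibitem{IT} Isaacson, E.L.; Trubowitz, E. The inverse Sturm-Liouville problem I, Comm. Pure Appl. Math. 36 (1983), 767--783.

\bibitem{JL} Jodeit, M.; Levitan, B.M. The isospectrality problem for the classical Sturm-Liouville equation, Adv. Differential Equations 2 (1997), 297--318.

\bibitem{MP} Makarov, N.; Poltoratski, A. Meromorphic inner functions, Toeplitz kernels and the uncertainty principle, in: Perspectives in Analysis, Springer, Berlin, 2005, 185--252.

\bibitem{Mar} Marchenko, V.A. Sturm-Liouville Operators and Applications, Birkh\"auser, Basel, 1986.

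\bibitem{RS} Rundell, W.; Sacks, P.E. Reconstruction techniques for classical inverse Sturm-Liouville problems, Math. Comp. 58 (1992), 161--183.

\bibitem{WX} Wei, G.; Xu, H.-K. On the missing eigenvalue problem for an inverse Sturm-Liouville problem, J. Math. Pures Appl. 91 (2009), 468--475.

\bibitem{XYBX} Xu, X.-J.; Yang, C.-F.; Bondarenko, N.; Xia, R. Half-inverse problems for perturbed Bessel operators with a known left-hand potential, arXiv:2611.13478.

\end{thebibliography}
\end{document}
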